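\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\FR}{\operatorname{FR}}
\newcommand{\CL}{\operatorname{CL}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\E}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{When is subgroup decoding robust?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact noise tolerance of subgroup decoding for a full orbit of a finite unitary group, and we show that the known sufficient condition for robust decoding is also necessary. We then classify the subgroup sequences that decode robustly for a generic initial vector. An irreducible group of degree at least two has no proper sequence of this kind. Allowing every initial vector with full orbit, the reflection group $G(r,p,n)$ has a proper robust sequence exactly when $p=1$ or $p=r$. For every $p$ it can be decoded up to half the minimum distance with $O(rn^2)$ distance computations.
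\end{abstract}

\maketitle

\section{Introduction}

A group code, in the sense of Slepian~\cite{Sl}, is the orbit of an initial vector under a finite group of isometries. Mittelholzer and Lahtonen~\cite{ML} studied the codes that come from Coxeter groups. Peterson, Nation, and Fossorier~\cite{PNF} decoded them with a greedy algorithm that climbs a sequence of subgroups, at a cost governed by the sum of the indices rather than their product.

Kim, Nation, and Shepler~\cite{KNS} carried this algorithm over to finite unitary groups. They proved that, for an initial vector with full orbit, some positive amount of noise is corrected exactly when the induced coset leaders are minimal. They also proved that greed compatible coset leaders make the algorithm \emph{robust}: it always returns the nearest codeword. They constructed robust sequences for wreath products, including the reflection groups $G(r,1,n)$. They asked for a good decoding scheme for $G(r,p,n)$ with $p>1$, and reported finding no sequence that decodes correctly for the exceptional groups $G_{16}$, $G_{25}$, and $G_{26}$.

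In this paper we sharpen both of their main theorems and then determine, in three settings, which sequences are robust. Initial vectors have full orbit throughout. A subgroup sequence is \emph{proper} if it has a term other than $\{I\}$ and $G$.

\vspace{1ex}
{\bf Theorem A.}
{\em Fix a finite unitary group, an initial vector $x_0$, a subgroup sequence, and coset leaders. All noise of length less than $\delta>0$ is corrected if and only if $\delta$ is at most the number $\rho$ in~\eqref{rho}. Decoding is robust if and only if the coset leaders are greed compatible. This happens if and only if they are minimal and each polytope $\conv(G_{k-1}x_0)$ is a weak Minkowski summand of\/ $\conv(G_kx_0)$.}

\vspace{1ex}
For a real Coxeter group, every real initial vector with full orbit gives robust decoding along parabolic subgroups. Our main result shows that complex groups behave in the opposite way. Call a pair of groups \emph{elementary} if it is a direct product of trivial cases and of odd-index pairs of rotation groups of a polygon (Definition~\ref{elementary}).

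\vspace{1ex}
{\bf Theorem B.}
{\em Let $G$ be any finite unitary group. For almost every initial vector, a subgroup sequence has coset leaders that decode robustly if and only if each consecutive pair is elementary. In particular, if $G$ is irreducible of degree at least two, then for almost every initial vector no proper sequence decodes robustly.}

\vspace{1ex}
Robust codes therefore depend on special initial vectors. The next two results allow all of them.

\vspace{1ex}
{\bf Theorem C.}
{\em Let $r,n\ge2$ and let $p$ divide $r$. The group $G(r,p,n)$ has an initial vector and a proper sequence that decode robustly if and only if $p=1$ or $p=r$. For every $p$, it has an initial vector and a sequence that correct all noise below half the minimum distance using at most $rn(n+1)/2$ distance computations.}

\vspace{1ex}
{\bf Theorem D.}
{\em An irreducible complex reflection group of rank at least two has an initial vector and a robust sequence whose first nontrivial term is generated by one reflection if and only if it is a Coxeter group or some $G(r,1,n)$.}

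\vspace{1ex}
Theorem~D covers all maximal chains of parabolic subgroups or of reflection subgroups. It does not cover arbitrary sequences in the exceptional groups; Section~\ref{conclusions} says what remains open.

Section~\ref{scheme} fixes notation, and Sections~\ref{noise} and~\ref{pays} prove Theorem~A. Theorems~B, C, and~D are proved in Sections~\ref{generic}, \ref{family}, and~\ref{reflection}. In Section~\ref{exceptional} we give sequences for $G_{16}$, $G_{25}$, and $G_{26}$ that correct noise up to half the minimum distance.

We borrow several ideas from convex geometry. The rigid sets of Section~\ref{family} go back to Shephard~\cite{Sh} and Kallay~\cite{Ka}; see~\cite{PP} for a recent account. The passage to a root system in Section~\ref{reflection} adapts Winter's classification of vertex-transitive zonotopes~\cite{Wi}. Minkowski sums of inscribed polytopes are studied by Manecke and Sanyal~\cite{MS}, and Gichev~\cite{Gi} characterizes Coxeter groups through the convex hulls of their orbits.

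\section{The decoding scheme}\label{scheme}

Let $G$ be a finite unitary group on $V=\CC^n$. The Hermitian form $\la\ ,\ \ra$ is linear in its first argument, and $(u,v)=\re\la u,v\ra$. We write $\mu_d$ for the group of $d$-th roots of unity. The initial vector $x_0$ has \emph{full orbit}, meaning that its stabilizer is trivial. Its length plays no role, so we do not normalize it. The minimum distance of the code is $d_{\min}=\min_{g\ne I}\|x_0-gx_0\|$.

Fix subgroups $\{I\}=G_0<G_1<\dots<G_m=G$. For each $k$, fix a set $\CL(G_k/G_{k-1})$ of left coset representatives containing $I$, the \emph{coset leaders}. Each $g\in G$ factors uniquely as $c_m\cdots c_1$ with $c_k\in \CL(G_k/G_{k-1})$. The products $c_m\cdots c_{k+1}$ form the set $\CL(G/G_k)$ of \emph{induced} leaders, and $\CL(G/G)=\{I\}$.

The message $g$ is sent as $g^{-1}x_0$. Starting from the received vector $r_0$, the algorithm picks $d_k\in\CL(G_k/G_{k-1})$ minimizing $\|d_kr_{k-1}-x_0\|$ and puts $r_k=d_kr_{k-1}$. Its output is $d_m\cdots d_1$. Ties may be broken in any way.

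The \emph{fundamental region} of $H\le G$ is the open convex cone
\[
\FR(H)=\{y\in V: (y,x_0-hx_0)>0\text{ for all } I\neq h\in H\}.
\]
Its translates under $H$ are disjoint and have dense union, and it is the interior of its closure. Decoding is \emph{robust} if $g^{-1}y$ decodes to $g$ for all $g\in G$ and $y\in\FR(G)$.

Following~\cite{KNS}, a set $\CL$ of leaders for $H<K$ is
\begin{itemize}
\item \emph{minimal} if $c^{-1}x_0\in\FR(H)$ for all $c\in\CL$;
\item \emph{region minimal} if $c^{-1}\FR(K)\subseteq\FR(H)$ for all $c\in \CL$;
\item \emph{greed compatible} if every $y\in\FR(H)$ has $cy\in\overline{\FR(K)}$ for some $c\in\CL$.
\end{itemize}
The closure in the last condition is omitted in~\cite{KNS}. It is needed, because the connected set $\FR(H)$ cannot be a disjoint union of several translates of $\FR(K)$.

\section{How much noise is corrected}\label{noise}

One convex cone controls correct decoding at every noise level. Put
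\[
\Omega=\bigcap_{k=1}^m\ \bigcap_{c\in\CL(G/G_k)}c\FR(G_k)\ \subseteq\ \FR(G).
\]

\begin{thm}\label{region}
Let $N\subseteq V$ be open. The algorithm decodes $g^{-1}y$ to $g$ for all $g\in G$ and $y\in N$ if and only if $N\subseteq\Omega$.
\end{thm}

\begin{proof}
Let $y\in\Omega$ and $g=c_m\cdots c_1$. If $r_{k-1}=(c_m\cdots c_k)^{-1}y$, then $c_kr_{k-1}\in\FR(G_k)$. So $c_k$ is the unique best choice at step $k$, and by induction the output is $g$.

Conversely, take $c\in\CL(G/G_k)$, $I\ne h\in G_k$, and $y\in N$. The input $(ch)^{-1}y$ decodes to $ch$, so $d_k\cdots d_1=h$ and $r_k=c^{-1}y$. Since $I$ is always a leader, no step increases the distance to $x_0$. Hence $\|c^{-1}y-x_0\|\le\|h^{-1}c^{-1}y-x_0\|$, that is, $(c^{-1}y,x_0-hx_0)\ge0$. A nonzero linear functional that is nonnegative on an open set is positive there. Thus $N\subseteq c\FR(G_k)$.
\end{proof}

Taking $N$ to be a ball about $x_0$ gives the exact noise tolerance.

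\begin{cor}\label{radius}
All noise of length less than $\delta>0$ is corrected if and only if $\delta\le\rho$, where
\begin{equation}\label{rho}
\rho=\min\Big\{\frac{(c^{-1}x_0,\,x_0-hx_0)}{\|x_0-hx_0\|}:\ 1\le k\le m,\ c\in\CL(G/G_k),\ I\neq h\in G_k\Big\}.
\end{equation}
\end{cor}

The terms with $k=m$ have minimum $d_{\min}/2$. The inequality $\rho>0$ says that the induced leaders are minimal, so we recover \cite[Theorem~A]{KNS}.

\section{When greed pays\dots}\label{pays}

Write $P(H)=\conv(Hx_0)$. Every point of $Hx_0$ is a vertex, and the normal cone at $hx_0$ is $h\overline{\FR(H)}$. A polytope $Q$ is a \emph{weak Minkowski summand} of $P$ if $\lambda P=Q+R$ for some $\lambda>0$ and some polytope $R$. By a theorem of Shephard, this holds if and only if the normal fan of $P$ refines that of $Q$; see \cite[Chapter~15]{Gr}.

\begin{definition}
A subgroup $H\le K$ is \emph{gated} in $K$ if for each $g\in K$ there is $\pi(g)\in H$ with $g\FR(K)\subseteq\pi(g)\FR(H)$. We then put $C=\pi^{-1}(I)$.
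\end{definition}

So $H$ is gated exactly when $P(H)$ is a weak Minkowski summand of $P(K)$. In that case each $g\in K$ is uniquely $hc$ with $h\in H$ and $c\in C$, and $\pi(hc)=h$.

\begin{thm}\label{converse}
The following are equivalent.
\begin{enumerate}
\item The algorithm decodes robustly.
\item Every set $\CL(G_k/G_{k-1})$ is region minimal.
\item Every set $\CL(G_k/G_{k-1})$ is greed compatible.
\item Every set $\CL(G_k/G_{k-1})$ is minimal, and each $G_{k-1}$ is gated in $G_k$.
\end{enumerate}
When these hold, each $G_k$ is gated in $G$.
\end{thm}

\begin{proof}
By Theorem~\ref{region}, (1) says that every $\CL(G/G_k)$ is region minimal. This follows from (2) by composition, and it gives the last assertion.

Suppose $\CL$ is region minimal for $H<K$. The sets $hc^{-1}\FR(K)$, for $h\in H$ and $c\in\CL$, have dense union, and each lies in $h\FR(H)$. Therefore
\begin{equation}\label{dense}
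\bigcup_{c\in\CL}c^{-1}\FR(K)\ \text{ is dense in }\FR(H).
\end{equation}
Thus (2) implies (3). Now assume (1), and let $c_k\in\CL(G_k/G_{k-1})$. We have $c_k^{-1}c^{-1}\FR(G)\subseteq\FR(G_{k-1})$ for all $c\in\CL(G/G_k)$. By~\eqref{dense}, the open set $c_k^{-1}\FR(G_k)$ lies in $\overline{\FR(G_{k-1})}$, hence in $\FR(G_{k-1})$. So (1) implies (2).

Suppose $\CL$ is greed compatible for $H<K$, and $c^{-1}\FR(K)$ meets $h\FR(H)$. Then $(ch)^{-1}\FR(K)$ meets $d^{-1}\overline{\FR(K)}$ for some $d\in\CL$. This forces $ch=d$, so $h=I$. The open set $c^{-1}\FR(K)$ therefore lies in $\FR(H)$, and (3) implies (2).

Finally, (2) implies (4) directly. Under (4), a minimal leader $c$ has $\pi(c^{-1})=I$, which is (2).
\end{proof}

This completes the proof of Theorem~A. The implication from (3) to (1), and the equivalence of (2) and (3), are due to~\cite{KNS}.

\begin{remark}
The full orbit hypothesis cannot be dropped. Let $S_4$ permute coordinates, take $x_0=e_1$, and use $\{I\}<\la(2\,3)\ra<S_3<S_4$. With the powers of a $4$-cycle as leaders, the last step tests every codeword, so decoding is robust. These leaders are not minimal in the sense of~\cite{KNS}, since $e_4$ is equidistant from $e_1,e_2,e_3$. The leaders $I,(1\,2),(1\,3\,2)$ at the second step are not greed compatible, since none of them sends $e_3$ to $e_1$.
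\end{remark}

Let $T(H)$ be the cone spanned by the vectors $(h-I)x_0$, $h\in H$. It is pointed, and it is the polar of $\overline{\FR(H)}$.

\begin{lemma}\label{edges}
Let $H$ be gated in $G$. Then $c^{-1}T(H)\subseteq T(G)$ for all $c\in C$. If $[gx_0,g'x_0]$ is an edge of $P(G)$, then
\[
\pi(g')x_0-\pi(g)x_0=\lambda(g'x_0-gx_0)\quad\text{for some }\lambda\ge0,
\]
and when $\lambda>0$ the segment $[\pi(g)x_0,\pi(g')x_0]$ is an edge of $P(H)$.
\end{lemma}

\begin{proof}
The first claim is the polar of $c\FR(G)\subseteq\FR(H)$. The normal cone of the edge spans the real hyperplane orthogonal to $g'x_0-gx_0$. It lies in the normal cones of $P(H)$ at both $\pi(g)x_0$ and $\pi(g')x_0$. This gives everything except the sign of $\lambda$, which follows on pairing both sides with $gx_0$.
\end{proof}

\section{\dots and why it seldom does}\label{generic}

\begin{definition}\label{elementary}
A cyclic group $\la k\ra$ is \emph{polygonal} if the eigenvalues of $k$ lie in $\{1,\zeta,\bar\zeta\}$ for some $\zeta$. A pair $H\le G$ is \emph{elementary} if $G=\prod G^i$ and $H=\prod H^i$, where the groups $H^i\le G^i$ act on mutually orthogonal summands of $V$, and for each $i$ one of the following holds:
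\begin{itemize}
\item $H^i=\{I\}$ or $H^i=G^i$;
\item $G^i$ is polygonal and $[G^i:H^i]$ is odd.
\end{itemize}
\end{definition}

Let $\FF$ be a countable real closed subfield of $\RR$ containing the real and imaginary parts of all matrix entries of $G$. Call $x_0$ \emph{generic} if its $2n$ real coordinates are algebraically independent over $\FF$. Almost every vector is generic. A polynomial identity over $\FF$ that holds at a generic vector holds everywhere; in particular, generic vectors have full orbit. The component of a generic vector in a subspace defined over $\FF$ is generic in that subspace. All subspaces below can be taken to be defined over $\FF$.

By Theorem~\ref{converse}, the following result implies Theorem~B.

\begin{thm}\label{main}
If $H\le G$ is elementary, then $H$ is gated for every initial vector with full orbit. If $H$ is gated for one generic initial vector, then $H\le G$ is elementary.
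\end{thm}

The first assertion is easy. Orbit polytopes of products are products. An orbit of a polygonal group is a regular polygon, so its fundamental region is a wedge bisected by $x_0$. An odd number of consecutive copies of this wedge form the wedge of the subgroup.

For the rest of the section, $x_0$ is generic and $H$ is gated in $G$. The plan is to lift Lemma~\ref{edges} to identities between matrices, and then to average over $C$.

\subsection{Splitting the group}
Write $\Mov(g)=(g-I)V=\Fix(g)^\perp$. Let $\E$ be the set of $k\in G$ for which $[x_0,kx_0]$ is an edge of $P(G)$. It is closed under inverses and generates $G$. The vectors $(k-I)x_0$, $k\in\E$, span the extreme rays of $T(G)$.

\begin{lemma}\label{proportional}
Let $X,Y$ be real linear maps defined over $\FF$, with $Y$ of real rank at least two. If $Xx_0=\lambda Yx_0$ with $\lambda\in\RR$, then $X=\lambda Y$.
\end{lemma}

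\begin{proof}
By genericity, $Xu=\lambda(u)Yu$ whenever $Yu\ne0$. Comparing $u$, $u'$, and $u+u'$ shows that $\lambda(u)=\lambda(u')$ if $Yu$ and $Yu'$ are independent. As the rank is at least two, $\lambda(u)$ is constant.
\end{proof}

A nonzero complex linear map has real rank at least two. So Lemma~\ref{edges} gives numbers $\lambda(g,k)\ge0$ with
\begin{equation}\label{lift}
\pi(gk)-\pi(g)=\lambda(g,k)\,g(k-I)\qquad(g\in G,\ k\in\E).
\end{equation}
Put $A=\sum_{c\in C}c^{-1}$ and $\nu_k=\sum_{c\in C}\lambda(c,k)$. As $c$ runs over $C$, so does $\pi(cg)^{-1}cg$. Hence $gA=\sum_{c\in C}c^{-1}\pi(cg)$, and~\eqref{lift} yields
\begin{equation}\label{eigen}
(k-I)A=\nu_k(k-I)\qquad(k\in\E).
\end{equation}
Thus the adjoint $A^*$ acts on $\Mov(k)$ as the scalar $\nu_k$.

\begin{lemma}\label{orthogonal}
If $k,k'\in\E$ and $\nu_k\ne\nu_{k'}$, then $\Mov(k)\perp\Mov(k')$.
\end{lemma}

\begin{proof}
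Let $V_\nu$ be the sum of the spaces $\Mov(l)$ with $l\in\E$ and $\nu_l=\nu$. These lie in distinct eigenspaces of $A^*$, so their sum is direct, and $T(G)$ is the direct sum of the cones $T(G)\cap V_\nu$. Therefore the edges to $kx_0$ and $k'x_0$ lie in a common two-dimensional face of $P(G)$. Let $klx_0$, with $l\in\E$, be the vertex of that face following $x_0$ and $kx_0$. Then
\[
k(l-I)x_0=\alpha(k-I)x_0+\beta(k'-I)x_0\quad\text{with }\alpha,\beta\in\RR,\ \beta\ne0.
\]
Projecting to each $V_\nu$ and using Lemma~\ref{proportional}, we get $k(l-I)=\alpha(k-I)+\beta(k'-I)$. Multiply on the right by $A$. By~\eqref{eigen}, $\nu_l=\nu_{k'}$ and $\alpha=0$.

So $kl=k+\beta(k'-I)$. Write $a=(k-I)u$ and $b=(k'-I)u$. The equation $\|klu\|=\|u\|$ becomes $2(a,b)+(\beta-1)\|b\|^2=0$. Since $\Mov(k)\cap\Mov(k')=0$, the vectors $a\in\Mov(k)$ and $b\in\Mov(k')$ can be prescribed independently. Hence $(a,b)=0$.
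\end{proof}

Join $k,k'\in\E$ when $\Mov(k)$ and $\Mov(k')$ are not orthogonal. The connected components generate groups $G^i$ acting on orthogonal subspaces, and $G=\prod G^i$. The group $H$ is generated by the elements $\pi(ck)$ with $c\in C$ and $k\in\E$. By~\eqref{lift}, each of them lies in one $G^i$. Thus $H=\prod(H\cap G^i)$, and each factor is gated in $G^i$.

We may therefore assume from now on that
\begin{equation}\label{standing}
\E\text{ is connected},\qquad \Fix(G)=0,\qquad \{I\}\ne H\ne G .
\end{equation}
We must show that $G$ is polygonal and that the index is odd.

\subsection{The connected case}
By Lemma~\ref{orthogonal}, all $\nu_k$ equal one number $\nu$, and $A=\nu I$. We have $\nu>0$, since otherwise $\pi$ is constant. Hence $\nu v=\sum_{c\in C}c^{-1}v$, and for $v\in T(H)$ every term lies in $T(G)$. This proves the key fact:
\begin{equation}\label{key}
\text{a face of $T(G)$ that contains $v\in T(H)$ contains $c^{-1}v$ for all $c\in C$.}
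\end{equation}
Also, because $\nu>0$, for each $k\in\E$ equation~\eqref{lift} supplies $h_k\in H$ with $\Fix(h_k)=\Fix(k)$.

\begin{lemma}\label{structure}
Assume~\eqref{standing}, and let $k\in\E$.
\begin{enumerate}
\item We have $k\in C$. In particular, $C$ generates $G$.
\item The space $\Mov(g)$ is $G$-invariant for every $g\in G$.
\item The matrix $k+k^{-1}$ commutes with $G$.
\item There is $b\ge1$ with $k^b\in C$ and $\pi(k^{b+1})=k^{2b+1}\ne I$. The subgroup $\la k\ra\cap H$ is nontrivial and has odd index at least $3$ in $\la k\ra$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $k\notin C$, then $x_0$, $kx_0$, and $\pi(k)x_0\neq x_0$ are collinear points of a sphere, so $k=\pi(k)\in H$. Apply~\eqref{key} to the extreme ray through $(k-I)x_0$. Every $c\in C$ fixes this vector, and so fixes $\Mov(k)$ pointwise. Thus no element of $\E\cap H$ is joined to an element of $\E\cap C$. Since $\E$ is connected and $H\ne G$, we get $\E\subseteq C$.

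(2) Let $U=\Fix(g)$, and let $L$ be its pointwise stabilizer. Choose $y\in U$ that is orthogonal to a difference of two codewords only when all of $U$ is. After conjugating $g$, we may assume that $x_0$ maximizes $(y,\cdot)$ on the code. The other maximizers are the $ax_0$ with $(a-I)x_0\perp U$, which by genericity means $a\in L$. So $P(L)$ is a face of $P(G)$. Its graph is connected, so $\E\cap L$ generates $L$, and the spaces $\Mov(l)$ with $l\in\E\cap L$ span $U^\perp$.

For such $l$ we have $h_l\in H\cap L$. By~\eqref{key}, $c^{-1}(h_l-I)x_0\in T(L)\subseteq U^\perp$ for all $c\in C$. By genericity, $c^{-1}\Mov(l)\subseteq U^\perp$. Hence $U^\perp$ is invariant under $C$, and so under $G$.

(3) Let $c\in C$. If $c\la k\ra\subseteq C$, then the sum of the points of $c\la k\ra x_0$ lies in $\FR(H)$. By (2) it also lies in $\Fix(k)=\Fix(h_k)$. This is impossible, since $h_k\ne I$. So $ck^j\in C$ and $ck^{j+1}\notin C$ for some $j$. Then $X=\pi(ck^{j+1})-I$ equals $\lambda ck^j(k-I)$ with $\lambda>0$. The matrix $X$ is normal, and $XX^*=X^*X$ says that $c$ commutes with $k+k^{-1}$.

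(4) By (1) and the proof of (3), there is $b\ge1$ with $k^b\in C$ and $k^{b+1}\notin C$. Then $h=\pi(k^{b+1})$ satisfies $h-I=\lambda k^b(k-I)$ with $\lambda>0$. Taking adjoints gives $h^{-1}(h-I)=k^{-2b-1}(h-I)$. Thus $h=k^{2b+1}$ on $\Mov(h)=\Mov(k)$, and both are trivial on $\Fix(k)$. The index of $\la k\ra\cap H$ divides $2b+1$, and it is not $1$ because $k\notin H$.
\end{proof}

\begin{lemma}\label{irreducible}
If~\eqref{standing} holds and $G$ is irreducible, then $\dim V=1$.
\end{lemma}

\begin{proof}
It suffices to show that any $k,k'\in\E$ commute. By Lemma~\ref{structure}, both have order at least $6$. By Schur's lemma, $k=\cos\theta\,I+\sin\theta\,J$ and $k'=\cos\theta'\,I+\sin\theta'\,J'$, where $J,J'$ are skew-Hermitian with square $-I$ and the sines are nonzero.

Take $b$ and $h=k^{2b+1}$ as in Lemma~\ref{structure}, and let $u=(k-I)x_0$. Then $k^bu$ is a positive multiple of $(h-I)x_0$, so it lies in $T(H)$. If both $k^bk'$ and $k^bk'^{-1}$ were in $C$, then $k'^{\pm1}u\in T(G)$ by Lemma~\ref{edges}. These two vectors have sum $2\cos\theta'\,u$. As $u$ spans an extreme ray of a pointed cone, this forces $k'u=u$, which is false.

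After inverting $k'$ if necessary, we have $k^bk'\notin C$. Then $h'-I=\lambda k^b(k'-I)$ with $h'\in H$ and $\lambda>0$. Computing $(h'-I)^*(h'-I)$ shows that $h'$ has scalar Hermitian part. Hence so does $k^bk'$. Moreover $\sin b\theta\ne0$, as otherwise $k=k^{2b+1}\in H$. It follows that $JJ'+J'J$ is a real scalar. So either $J'=\pm J$, or $J$ and $J'$ generate a copy of the quaternions.

Suppose that $k$ and $k'$ do not commute. They generate a finite nonabelian group of unit quaternions. It is not binary dihedral, since there the elements of order greater than $4$ commute. So it is binary tetrahedral, octahedral, or icosahedral. Its elements have orders in $\{1,2,3,4,5,6,8,10\}$, and it contains some $q$ with $q^2=-I$.

By Lemma~\ref{structure}(4), $k$ has order $6$ or $10$ and $h=-I$. By Lemma~\ref{edges}, $[x_0,-x_0]$ is an edge of $P(H)$. It contains the centroid, so $H=\{\pm I\}$. But $(qx_0,x_0)=0$, so $qx_0$ lies in neither $\FR(H)$ nor $-\FR(H)$. This contradicts the gating.
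\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume~\eqref{standing}. Let $U$ be an irreducible summand of $V$, and use bars for restriction to $U$. With the component of $x_0$ as initial vector, $\FR(\bar G)\subseteq\overline{\FR(G)}$. It follows that $\bar c\FR(\bar G)\subseteq\FR(\bar H)$ for all $c\in C$, so $\bar H$ is gated in $\bar G$.

If $\bar H=\bar G$, then $C$ acts trivially on $U$. If $\bar H$ is trivial, then $U\subseteq\Fix(h_k)=\Fix(k)$ for all $k\in\E$. Both contradict $\Fix(G)=0$. Thus~\eqref{standing} holds for the irreducible group $\bar G$, and $\dim U=1$ by Lemma~\ref{irreducible}.

So $G$ is diagonal. For each diagonal character $\chi$ we have $\chi(H)=\mu_d$ with $d=d(\chi)\ge2$, and $|\arg\chi(c)|<\pi/d$ for all $c\in C$.

Suppose that $c\in C$, $k\in\E$, and $ck\notin C$. Let $\varphi=\arg\chi(c)$ and $\theta=\arg\chi(k)$, and suppose $\theta>0$. By~\eqref{lift}, $\chi(\pi(ck))\ne1$. This root of unity is within angle $\pi/d$ of $\chi(ck)$, so it is $e^{2\pi i/d}$. Comparing arguments in~\eqref{lift}, and treating $\theta<0$ in the same way, gives
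\begin{equation}\label{angle}
\varphi+\theta/2=\operatorname{sign}(\theta)\,\pi/d\qquad\text{whenever }\theta\ne0.
\end{equation}
In particular, $\varphi$ is then nonzero, has the sign of $\theta$, and determines $\theta$.

Now let $k,k'\in\E$ be joined, so that some $\chi$ is nontrivial on both. After inverting and interchanging them, their arguments satisfy $0<\theta\le\theta'$. Take $c=k^b$. By~\eqref{angle}, $\varphi+\theta'>\pi/d$, so $ck'\notin C$ as well. If a diagonal character $\psi$ is nontrivial on $k'$, then~\eqref{angle} gives $\psi(k^b)\neq1$, hence $\psi(k)\ne1$, and then $\psi(k)=\psi(k')$. In particular $\theta=\theta'$. The roles of $k$ and $k'$ can now be reversed, and so $k=k'$.

By connectedness, $\E=\{k,k^{-1}\}$. Thus $G=\la k\ra$, and $P(G)$ is a polygon that $k$ rotates through some angle $\theta$. The matrix $(k+k^{-1}-2\cos\theta\,I)(k-I)$ kills $x_0$, so it is zero, and $G$ is polygonal. The index of $H$ is odd by Lemma~\ref{structure}(4).
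\end{proof}

\section{The infinite family $G(r,p,n)$}\label{family}

Put $\xi=e^{2\pi i/r}$ and $q=r/p$. The group $G(r,p,n)$ consists of the monomial matrices whose nonzero entries lie in $\mu_r$ and have product in $\mu_q$. For $p=1$, Theorem~C follows from the robust sequence of~\cite{KNS}, whose indices sum to $rn+n(n+1)/2-1\le rn(n+1)/2$. We treat $p>1$.

\subsection{Subgroup sequence and coset leaders}
Let $K_k=G(r,r,k)$ act on the first $k$ coordinates, so that $K_1=\{I\}$. For $1\le j\le k$ and $0\le a<r$, define a leader $c$ for $K_{k-1}<K_k$ by letting $c^{-1}$ act as follows:
\begin{itemize}
\item move coordinate $j$ to position $k$, keeping the others in order;
\item multiply the new $k$-th coordinate by $\xi^a$ and the new first coordinate by $\xi^{-a}$.
\end{itemize}
The $k$-th rows of these $rk$ matrices $c^{-1}$ are distinct, so we obtain a full set of leaders. If $p<r$, append $G(r,p,n)$ to the sequence, with leaders $\operatorname{diag}(\zeta,1,\dots,1)$ for $\zeta\in\mu_q$. The indices sum to at most $rn(n+1)/2$. Take
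\[
x_0=(\varepsilon,1,2,\dots,n-1),\qquad \varepsilon=0\text{ if }p=r,\qquad \varepsilon=1/r\text{ if }1<p<r.
\]
In both cases $x_0$ has full orbit.

\begin{thm}\label{positive}
With these choices, decoding is robust if $p=r$, and $\rho=d_{\min}/2$ if $1<p<r$.
\end{thm}

\begin{proof}
Let $p=r$, and put $f(z)=\max_{\zeta\in\mu_r}\re(\zeta z)\ge0$. The zero coordinate absorbs the condition on the product, so $K_k$ can permute the first $k$ entries of $x_0$ and give them arbitrary phases in $\mu_r$. By the rearrangement inequality,
\[
\FR(K_k)=\{y: f(y_1)<\dots<f(y_k),\ |\arg y_i|<\pi/r\text{ for }2\le i\le k\}.
\]
Each $c^{-1}$ maps this set into $\FR(K_{k-1})$. Now apply Theorem~\ref{converse}.

Let $1<p<r$, so that $r\ge4$ and $\varepsilon\le1/4$. Fix $k\geq2$ and $I\ne h\in K_k$, and put $\ell(y)=(y,x_0-hx_0)$. Only the first $k$ coordinates matter, and we suppress the others. Write $x_0=(x_1,\dots,x_k)$.

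Clearly $\ell\ge0$ on the vectors $(0,\dots,0,1,\dots,1)$. We claim that $\ell\geq0$ on $y=(\zeta,1,\dots,1)$ for $\zeta\in\mu_r$. Indeed, $(y,hx_0)=\sum x_i\re z_i$, where the $z_i\in\mu_r$ have product $\bar\zeta$. We have $|\bar\zeta-z_1|\le\sum_{i\ge2}|1-z_i|$, and $1-\re z=|1-z|^2/2\ge\sin(\pi/r)|1-z|$ for $z\in\mu_r$. Hence
\[
\ell(y)=\sum_{i\ge2}x_i(1-\re z_i)+\varepsilon\re(\bar\zeta-z_1)\ \ge\ \big(\sin(\pi/r)-\varepsilon\big)\sum_{i\ge2}|1-z_i|\ \ge0 .
\]
Taking nonnegative combinations, $\ell\ge0$ on the cone
\[
\Lambda=\{y:\ 0\le y_2\le\dots\le y_k,\ y_1\in y_2\conv(\mu_r)\}.
\]

Let $c$ be an induced leader over $K_k$. Then $c^{-1}x_0=(\zeta w_1,w_2,\dots,w_k)$, where $\zeta\in\mu_r$ and $w_1<\dots<w_k$ are among the $n$ entries of $x_0$. The vector $c^{-1}x_0-x_0/2$ lies in $\Lambda$, because its entries from the second on increase, and
\[
\zeta w_1-\varepsilon/2\in(w_1+\varepsilon)\conv(\mu_r),\qquad w_1+\varepsilon\le w_2-1/2.
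\]
So $\ell(c^{-1}x_0)\ge\ell(x_0)/2=\|x_0-hx_0\|^2/4$.

The element $h$ either permutes entries or changes the phase of an entry of size at least $1$. Therefore
\[
\|x_0-hx_0\|\ge\min\{\sqrt2(1-\varepsilon),\,2\sin(\pi/r)\}\ge4\varepsilon.
\]
The corresponding term of~\eqref{rho} is thus at least $\varepsilon$. Since $d_{\min}\le|\xi^p-1|\varepsilon\le2\varepsilon$, we get $\rho=d_{\min}/2$.
\end{proof}

For $p=r$ and $n\ge3$ this sequence is proper. For $n=2$ the group $G(r,r,2)$ is dihedral, and it has a proper robust sequence as a Coxeter group (see Section~\ref{reflection}).

\subsection{No robust decoding for $1<p<r$}
A \emph{redrawing} of a polytope is a map $\phi$ from its vertices to $V$ with $\phi(u)-\phi(u')\in\RR(u-u')$ for every edge $[u,u']$. A set of vertices is \emph{rigid} if every redrawing has the form $u\mapsto\lambda u+t$ on it, with $\lambda\in\RR$ and $t\in V$. We use three standard facts.
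\begin{itemize}
\item[(R1)] A triangular face is rigid.
\item[(R2)] The union of two rigid sets with two common points is rigid.
\item[(R3)] If $S,S'$ are disjoint rigid sets and $S\cup S'$ is not rigid, then the lines spanned by the edges from $S$ to $S'$ are concurrent or parallel.
\end{itemize}
The first two are immediate. For the third, subtract to get a redrawing that vanishes on $S$ and is a nonzero map $u\mapsto\lambda u+t$ on $S'$. Each line then passes through $-t/\lambda$, or is parallel to $t$ if $\lambda=0$.

By Lemma~\ref{edges}, a gated subgroup $H$ gives the redrawing $gx_0\mapsto\pi(g)x_0$. If $Gx_0$ is rigid, this map is constant or injective, so $H=\{I\}$ or $H=G$. The next result therefore completes the proof of Theorem~C.

\begin{thm}\label{rigid}
Let $1<p<r$ and $n\ge2$. Every full orbit $X$ of $G(r,p,n)$ is rigid in $\conv X$.
\end{thm}

\begin{proof}
We use induction on $n$. Let $x_0=(x_1,\dots,x_n)$. No reflection fixes $x_0$, so the $x_j$ are nonzero and the \emph{classes} $\mu_rx_j$ are disjoint. The set $X$ consists of the vectors $u$ with one coordinate in each class and with $(u_1\cdots u_n)^q=(x_1\cdots x_n)^q$. Fixing $n-k$ coordinates leaves a full orbit of $G(r,p,k)$. This is a regular $q$-gon if $k=1$ (a segment if $q=2$), and it is rigid by induction if $2\le k<n$.

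We first prove a claim.

\smallskip
\emph{Suppose a face has vertex set $(\{a\}\times O)\cup(\{a'\}\times O')$, where $O,O'$ are full orbits of $G(r,p,k)$ and $1\le k<n$. If the quotient $\prod a_i'/\prod a_i$ has argument in $(0,2\pi/r]$, then the face is rigid.}
\smallskip

This argument is not a multiple of $2\pi/q$, because $p>1$. So $O'$ is not a positive multiple of $O$. If $k=1$, the two polygons have no outer edge normal in common. The side facets then form a cycle of triangles, and (R1) and (R2) apply. If $k\ge2$ and the face is not rigid, then its side edges are concurrent or parallel by (R3). Every vertex is on a side edge, and edges do not cross. So $O'$ is the image of $O$ under a translation or a homothety of positive ratio. Both have centroid $0$, which makes $O'$ a positive multiple of $O$. This contradiction proves the claim.

Let $\Pi\subset\CC$ be the convex hull of the classes. For a vertex $s$ of $\Pi$, the set $X(i,s)=\{u\in X:u_i=s\}$ is the vertex set of a face. These sets cover $X$, and they are rigid if $n\ge3$. There are four cases.

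\smallskip
\emph{Case 1: no point of a class lies in the interior of an edge of\/ $\Pi$.}
For consecutive vertices $s,s'$ of $\Pi$, the claim applies to $X(i,s)\cup X(i,s')$. So each $Y_i=\bigcup_sX(i,s)$ is rigid. The $Y_i$ are invariant under the diagonal subgroup $D$, and $S_n$ permutes them. If two of them meet, then any two share at least two points, and we are done.

Otherwise some two, and hence any two, are joined by an edge. The lines spanned by the edges from $Y_i$ to $Y_j$ are permuted by $D$. Now $D$ acts on each coordinate through all of $\mu_r$, and $r\ge4$. So $D$ preserves no real direction and fixes only the point $0$. As $0$ is the centroid, it lies on none of these lines. Thus they are neither parallel nor concurrent, and $X$ is rigid by (R3) and (R2).

\smallskip
\emph{Case 2: $n\ge3$, and $\Pi$ has vertices in two classes.}
If $i\ne j$ and the vertices $s,s'$ lie in different classes, then $X(i,s)$ and $X(j,s')$ share at least $q\geq2$ points. Since $n\ge3$, these overlaps connect all the sets $X(i,s)$. So $X$ is rigid.

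\smallskip
In the remaining cases we may scale $x_0$ so that the vertex set of $\Pi$ is $\mu_r$. Some point $a(t)=(1-t)+t\xi$ with $0<t<1$ then lies in a class. Let $t_-\le t_+$ be the least and greatest such $t$.

\smallskip
\emph{Case 3: $n\ge3$.}
On the face where $u_1=a(t_1)$ and $u_2=a(t_2)$ lie in $[1,\xi]$, maximize $t_-t_2-(1-t_+)t_1$. The points $1$ and $\xi$ are in the same class. So $t_1=0$ forces $t_2\le t_+$, while $t_1>0$ forces $t_1\ge t_-$. The maximum is therefore attained exactly at $(t_1,t_2)=(0,t_+)$ and $(t_-,1)$.

The quotient $\xi a(t_-)/a(t_+)$ has argument in $(0,2\pi/r]$, so the resulting face is rigid by the claim. It shares at least two points with each of $X(1,1)$ and $X(2,\xi)$. By symmetry, $X(i,s)\cup X(j,s')$ is rigid for all $i\ne j$ and all $s,s'\in\mu_r$. So $X$ is rigid.

\smallskip
\emph{Case 4: $n=2$.}
Here $t_-=t_+=t$; write $a=a(t)$. After multiplying the second coordinate by an element of $\mu_r$, the face $F$ where $u_1\in[1,\xi]$ has three layers. They lie over $u_1=1$, $a$, and $\xi$, and they are
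\[
O_0=a\mu_q,\qquad O_t=\mu_q,\qquad O_1=\xi^{-1}a\mu_q.
\]
No two layers share an outer edge normal. We show that every side facet of the three-dimensional polytope $F$ is a triangle.

If not, some side facet meets one layer in an edge and each of the other two in a vertex. Let $y\in\CC$ be the second coordinate of its outer normal. Then $(y,\cdot)$ has the same maximum on $O_t$ as on
\[
M=(1-t)\conv O_0+t\conv O_1 .
\]
The polygon $M$ has $2q$ vertices. They lie alternately in $|a|^2\mu_q$ and $v\mu_q$, where
\[
v=a\big((1-t)+t\xi^{p-1}\big)=(1-t)^2+t(1-t)(\xi+\xi^{p-1})+t^2\xi^p .
\]

If the edge is in $O_0$ or $O_1$, then $y$ is an outer edge normal of $M$. The maximum on $M$ is then positive and is attained in $|a|^2\mu_q$. Since $|a|<1$, the maximum on $O_t$ is larger. If the edge is in $O_t$, we may take it to be $[1,\xi^p]$, with $y=e^{\pi i/q}$. Since $\xi$ and $\xi^{p-1}$ lie strictly between $1$ and $\xi^p$ on the circle, $(y,v)>(y,1)$. So the maximum on $M$ is larger. Both alternatives are contradictory.

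Thus $F$ has at most two facets that are not triangles. Its facet adjacency graph is $3$-connected by Steinitz's theorem, so the side facets are connected through edges, and $F$ is rigid. The faces over consecutive edges of $\Pi$ share a layer, and together they cover $X$. So $X$ is rigid.
\end{proof}

\section{Sequences that begin with a reflection}\label{reflection}

We now prove Theorem~D. For $G(r,1,n)$, the robust sequence of~\cite{KNS} begins with a diagonal reflection. For a Coxeter group, take $x_0$ real. The fundamental region of a reflection subgroup then consists of the vectors whose real part lies in one of its chambers. So every sequence of reflection subgroups is gated at each step, and Theorem~\ref{converse} applies.

For the converse, let $G$ be an irreducible reflection group of rank $n\ge2$, and let $H=\la t\ra$ be gated, where $t$ is a reflection. Then $P(H)$ is a regular polygon or a segment, parallel to the complex line $\Mov(t)$. Let $\Psi$ be the $G$-orbit of the unit vector along a counterclockwise edge of $P(H)$. By a \emph{line} we mean a complex line $g\Mov(t)$ with $g\in G$. There is a multiple $e$ of $|H|$ such that $\Psi$ meets each line in one orbit of $\mu_e$.

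In each line $L$, let $\Pi_L$ be the regular $e$-gon centered at $0$ with counterclockwise edge vectors $\Psi\cap L$. Put $Q=\sum_L\Pi_L$. This polytope is $G$-invariant, and its normal fan is the common refinement of those of the polytopes $gP(H)$. That fan is refined by the normal fan of $P(G)$. Hence $G$ is transitive on the vertices of $Q$, and $Q$ is inscribed in a sphere.

Write $s_\alpha u=u-2(u,\alpha)\alpha$ for the real reflection along a unit vector $\alpha$.

\begin{lemma}\label{roots}
Either the lines are mutually orthogonal, or $\Psi$ is a root system in the real space $V$ and $G$ is transitive on its chambers.
\end{lemma}

\begin{proof}
Take $\alpha,\beta\in\Psi$ in different lines, and let $E$ be their real span. Consider the vectors $y$ for which $\la y,\alpha\ra$ and $\la y,\beta\ra$ lie in $-i\RR_{>0}$. They form a nonempty open subset $Y$ of the real orthogonal complement of $E$.

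For $y\in Y$ in general position, the face of $Q$ maximizing $(y,\cdot)$ is parallel to $E$. It is the sum of the corresponding faces of the $\Pi_L$. Since $E$ is not a complex line, each summand is a point or a unit segment, and distinct lines give nonparallel segments. The segments along $\alpha$ and $\beta$ occur. The face is therefore an inscribed, equilateral, centrally symmetric polygon. So it is regular, and $\gamma=s_\alpha\beta$ is one of its edge vectors.

It follows that one of $\pm\gamma$ lies in $\Psi$ and has Hermitian product with $y$ in $-i\RR_{>0}$, unless $e=2$, when both lie in $\Psi$. If $(\alpha,\beta)>0$, then $i\la y,\gamma\ra$ takes both signs on $Y$, so again $\pm\gamma\in\Psi$. When two lines are not orthogonal, such $\alpha$ and $\beta$ exist, because the vectors of $\Psi$ in a line sum to zero. In that case $\Psi=-\Psi$, and $s_\alpha\beta\in\Psi$ for all $\alpha,\beta$ in different lines. The same holds within one line, since $e$ is even. So $\Psi$ is a root system, and the normal cones at the vertices of $Q$ are its chambers.
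\end{proof}

\begin{proof}[Proof of Theorem~D]
Suppose first that the lines are mutually orthogonal. Then there are $n$ of them, and every reflection in $G$ is diagonal or interchanges two lines. Choose $n-1$ interchanging reflections that connect all the lines, and choose unit vectors making them permutation matrices. Then $S_n\le G\le G(e,1,n)$, and the vertex set of $Q$ is a scalar multiple of $\mu_e^n$.

Since $G$ is transitive on this set, the product of the nonzero entries maps $G$ onto $\mu_e$. This homomorphism is trivial on the interchanging reflections. So the eigenvalues of the diagonal reflections generate $\mu_e$, and $G=G(e,1,n)$.

Now suppose that the lines are not mutually orthogonal. Let $W$ be the real reflection group of $\Psi$. The real span of $\Psi$ is $G$-invariant. If it is not $V$, it is a real form of $V$, and $G$ is a Coxeter group. So assume that $V=V_1\oplus\dots\oplus V_s$, where the $V_j$ are the real spans of the irreducible components of $\Psi$. The group $G$ permutes them transitively.

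Let $\alpha\in\Psi\cap V_1$. If $e\ge6$, then $\CC\alpha\subseteq V_1$. If $e$ is $2$ or $4$, then $G$ contains the complex reflection $s_\alpha s_{i\alpha}$ of order two, so $s_{i\alpha}$ preserves $\Psi$.

\smallskip
\emph{Case 1: $\dim_\RR V_1\ge2$.}
A real reflection cannot interchange two of the $V_j$. So in all cases $i\alpha$ lies in a single $V_j$. Nonorthogonal roots give the same $j$, and so $iV_1=V_j$. The complex subspaces $V_j+iV_j$ are permuted by $G$ and are pairwise equal or orthogonal. They have complex dimension at least two, since the lines are not mutually orthogonal. Each complex reflection thus fixes a nonzero vector in each of them, and so preserves it. Hence $V=V_1+iV_1$.

Suppose $s=2$. Let $W_1$ be the group of the first component, and $\Gamma_1$ its group of diagram automorphisms. The stabilizer of $V_1$ has index two in $G$ and acts faithfully on $V_1$. Transitivity on chambers gives $|W_1|^2\le|G|\le2|W_1||\Gamma_1|$. This is impossible: either $|W_1|\ge6$ and $|\Gamma_1|\le2$, or the type is $D_4$, where these orders are $192$ and $6$.

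Suppose $s=1$, and let $\Gamma$ be the group of diagram automorphisms. Transitivity on chambers gives $W\subseteq G\Gamma$. The diagram is a tree with at least four nodes, so $\Gamma$ has at least two orbits on simple roots and fixes two independent vectors $a,b$. The alternating form $\omega=\operatorname{Im}\la\ ,\ \ra$ is $G$-invariant. Hence $\omega(wa,wb)=\omega(a,b)$ for all $w\in W$. By a theorem of Steinberg \cite[Theorem~5.1.4]{GP}, the real exterior square of $V$ is a nontrivial irreducible $W$-module. So the vectors $wa\wedge wb-a\wedge b$ span it, and $\omega=0$, which is absurd.

\smallskip
\emph{Case 2: $\dim_\RR V_1=1$.}
Now $\Psi=\{\pm f_1,\dots,\pm f_{2n}\}$ for a real orthonormal basis, and $e\le4$. Since $s_{i\alpha}$ is a signed permutation, $i\alpha$ has the form $\pm f_j$ or $(\pm f_j\pm f_l)/\sqrt2$. The first form would make the lines mutually orthogonal. So the nonzero entries of the skew matrix of multiplication by $i$ define a graph that is regular of degree two. As $i^2=-1$, no two vertices have exactly one common neighbor, so every component is a $4$-cycle.

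The components span complex planes that are permuted by $G$, and as in Case~1 this forces $n=2$. The group $G$ acts on the $4$-cycle with kernel contained in $\{\pm I\}$, so $|G|\le16$. There are $16$ chambers, so $|G|=16$. By the Shephard--Todd classification~\cite{LT}, $G$ is $G(4,2,2)$ or $G(8,8,2)$. The first contains $iI$, which does not preserve $\Psi$. The second is a Coxeter group.
\end{proof}

\section{The exceptional groups $G_{16}$, $G_{25}$, and $G_{26}$}\label{exceptional}

These groups are not real, so Theorems~B and~D leave little room for robust decoding. Correct decoding is possible once we use subgroups that are not generated by reflections.

\begin{proposition}\label{semidirect}
Let $G=N\rtimes K$, where $N\neq\{I\}$ and $K\ne\{I\}$ is the stabilizer of a vector $v$. Suppose that $\{I\}=K_0<\dots<K_l=K$, with some leaders and some initial vector $w$, has $\rho=d_{\min}/2$. Then for small $\varepsilon>0$ so does
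\[
\{I\}<N<NK_1<\dots<NK_l=G,
\]
with initial vector $x_0=v+\varepsilon w$ and the same leaders above $N$.
\end{proposition}

\begin{proof}
For small $\varepsilon$ the vector $x_0$ has full orbit. The induced leaders over $NK_j$ lie in $K$ and fix $v$. If $h\in NK_j$ is not in $K$, its terms in~\eqref{rho} tend to $\|v-hv\|/2>0$ as $\varepsilon\to0$. If $h\in K_j$, then $x_0-hx_0=\varepsilon(w-hw)$ is orthogonal to $v$. Its terms are therefore $\varepsilon$ times the corresponding terms for $K$ and $w$. So for small $\varepsilon$, both $\rho$ and $d_{\min}$ are $\varepsilon$ times their values for $K$ and $w$.
\end{proof}

The sequence $\{I\}<K$ always satisfies the hypothesis. We take the following structural facts from~\cite{LT}.
\begin{itemize}
\item In $G_4$ and $G_{16}$, let $N$ be the kernel of the determinant and let $v\neq0$ lie on a reflecting line. Then $K$ is cyclic of order $3$ or $5$, respectively.
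\item The group $G_{25}$, of order $648$, has a normal subgroup $N$ of order $27$ and a parabolic subgroup $K=G_4$ of order $24$. These meet trivially, since $G_4$ has no nontrivial normal $3$-subgroup.
\item The group $G_{26}=\{\pm I\}\times G_{25}$ has the same $G_4$ as a parabolic subgroup, with normal complement $\{\pm I\}\times N$.
\end{itemize}

\begin{cor}
The groups $G_{16}$, $G_{25}$, and $G_{26}$ have subgroup sequences with successive indices $(120,5)$, $(27,8,3)$, and $(54,8,3)$ that, for suitable initial vectors with full orbit, correct all noise below $d_{\min}/2$.
\end{cor}

We have not tried to optimize $\varepsilon$, and the minimum distance of these codes may be small.

\section{Conclusions}\label{conclusions}

Subgroup decoding of a full orbit is robust exactly when the leaders are minimal and each orbit polytope is a weak Minkowski summand of the next. For a generic initial vector this happens only for elementary pairs. Among the groups $G(r,p,n)$, special initial vectors give proper robust sequences for $p=1$ and $p=r$, and for no other $p$. The remaining members of the family can still be decoded quickly up to half the minimum distance. We have not examined the Error Control Property of~\cite{KNS} for these new sequences.

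One would like to know that an irreducible complex reflection group of rank at least two has a proper robust sequence only if it is a Coxeter group, some $G(r,1,n)$, or some $G(r,r,n)$. We have not proved this in full. By Theorems~B, C, and~D, a counterexample would have to be one of the $28$ nonreal exceptional groups, with a nongeneric initial vector and with $G_1$ not generated by a single reflection.

\end{document}
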